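\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, fullpage}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{hypo}[equation]{Hypothesis}
\newtheorem{convention}[equation]{Convention}

\newcommand{\AAA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\del}{\partial}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\sfE}{\mathsf{E}}
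\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Isoc}{Isoc}

\begin{document}

\title{Tame monodromy and logarithmic extensions of overconvergent isocrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z$ be a strict normal crossings divisor on a smooth variety $X$ in characteristic $p>0$, and let $\calE$ be an isocrystal on $X \setminus Z$ overconvergent along $Z$. We prove that $\calE$ satisfies the Robba condition at the generic points of $Z$ if and only if, locally on $X$, it is a direct summand of the restriction of a convergent log-isocrystal. Unlike the extension theorems of Kedlaya and Shiho, this criterion puts no condition on the exponents. An example shows that neither the direct summand nor the localization can be omitted.
\end{abstract}

\tableofcontents

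\section{Introduction}

The known criteria for extending an overconvergent isocrystal logarithmically across a divisor exclude $p$-adic Liouville numbers from the differences of its exponents. This paper gives a criterion which does not. In this introduction, we recall the complex model and its known $p$-adic analogues, then describe our results and their proofs.

\subsection{The model: regular connections}

Let $X$ be a smooth complex variety and $Z$ a strict normal crossings divisor on $X$. By Deligne \cite[II.5]{deligne}, an algebraic vector bundle with integrable connection on $U = X \setminus Z$ extends to a vector bundle with logarithmic connection on $X$ exactly when it is regular at the generic points of $Z$. The criterion thus lives in codimension $1$, and it places no restriction on the eigenvalues of local monodromy.

\subsection{Extension of tame isocrystals}

Now let $(X,Z)$ be such a pair in characteristic $p>0$, and let $\calE$ be an isocrystal on $U$ overconvergent along $Z$. Call $\calE$ \emph{log-extendable} if it is the restriction of a locally free convergent log-isocrystal on $(X,Z)$. The counterpart of regularity is the Robba condition on the annuli around the generic points of $Z$. When it holds, we say that $\calE$ has \emph{tame monodromy}.

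Kedlaya \cite[Theorem~6.4.5]{kedlaya} proved that $\calE$ has unipotent monodromy if and only if it has an extension with nilpotent residues, which is then unique. Using the $p$-adic Fuchs theorem of Christol and Mebkhout \cite{cm}, Shiho \cite{shiho} constructed canonical extensions for all tame $\calE$ whose exponents have non-Liouville differences. Di Proietto \cite{diproietto} and Kasaura \cite{kasaura} allowed more general log structures under the same kind of hypothesis. In the presence of Liouville differences there are decomposition theorems, due to Kedlaya and Shiho \cite{kedlaya-curves} and to Wang \cite{wang}. These split a module according to a Liouville partition of its exponents, but do not extend the pieces.

Our main result (Theorem~\ref{T:main} and Corollary~\ref{C:main}) applies to all exponents, and requires no Frobenius structure:
\begin{quote}
\emph{$\calE$ has tame monodromy along $Z$ if and only if, Zariski locally on $X$, it is a direct summand of a log-extendable isocrystal. No localization is needed if $X$ is affine and the components of $Z$ are principal.}
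\end{quote}

One would prefer the literal analogue of Deligne's theorem, with no complementary summand, or at least a test for log-extendability in codimension $1$. We show that both are impossible (Theorem~\ref{T:example}). There is a tame isocrystal of rank $2$ on the complement of a line in $\AAA^2$ which is log-extendable away from one point of the line, but on no neighborhood of that point. The same example shows that the localization in the main result cannot be omitted for $X = \PP^1$, and that the full faithfulness in Kedlaya's theorem has no analogue here, even if poles are allowed.

\subsection{The method}

A tame connection on an annulus is very close to a constant one in suitable trivializations. Improving the approximation sometimes requires a shearing transformation, and with Liouville exponents this can happen infinitely often. We extend the trivializations across the disc, but these extensions then fail to converge. To repair this, we add an auxiliary connection, with whose help each shearing is replaced by a transformation close to the identity followed by one holomorphic on the disc. The main difficulty is to keep the auxiliary connection of finite rank. This is possible because the shearings are so sparse that a used auxiliary block can be perturbed and used again.

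The trivializations are a variant of Dwork's construction of exponents \cite{dwork}. The alternation of shearings and small corrections follows the theory of almost reducibility for quasi-periodic systems, as in \cite{eliasson}. The reduction to affine space by a finite \'etale map follows Shiho \cite{shiho-purity}, and the map is made finite by adding $p$-th powers, as in \cite{kedlaya-covers} and \cite[\S 5.2]{achinger}.

\subsection{Structure of the paper}

In Section~\ref{sec:tame}, we fix notations and collect estimates for tame connections.

In Section~\ref{sec:approx}, we approximate a tame connection on a family of annuli by constant connections.

In Section~\ref{sec:disc}, we construct the auxiliary connection and extend across a family of discs.

In Section~\ref{sec:global}, we deduce the main theorem.

In Section~\ref{sec:example}, we give the counterexample, and in Section~\ref{sec:end} we list what is left open.

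\section{Tame connections}
\label{sec:tame}

In this section, we recall what we need about isocrystals, and draw some consequences from the effective bounds of Dwork and Robba. Unexplained terminology is that of \cite{kedlaya}.

\subsection{Notations and recollections}

\begin{convention}
Let $K$ be a complete discretely valued field of characteristic $0$, with residue field $k$ of characteristic $p>0$ and with $|p| = 1/p$. Let $\Gamma^*$ be the divisible closure of $|K^*|$; all nonzero radii lie in $\Gamma^*$. Write $A^1_K[a,b]$ for the annulus $a \leq |t| \leq b$, and $E_{ij}$ for the matrix units.
\end{convention}

\begin{defn}
A \emph{smooth pair} $(X,Z)$ is a smooth $k$-variety with a strict normal crossings divisor; we put $U = X \setminus Z$. A \emph{log-isocrystal} on $(X,Z)$ will always mean a locally free convergent log-isocrystal. An object of $\Isoc^\dagger(U,X/K)$ is \emph{log-extendable} if it is isomorphic to the restriction of a log-isocrystal.
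\end{defn}

\begin{prop} \label{P:recall}
Let $P$ be a smooth affine formal lift of $X$, with \'etale coordinates $t_1, \dots, t_d$ such that $t_1 \cdots t_m$ cuts out $Z$. Put $\del_j = \del/\del t_j$.
\begin{enumerate}
\item[(a)] A $\nabla$-module on a strict neighborhood of $]U[$ is overconvergent if and only if for each $\eta<1$ there is $\lambda<1$ such that $\eta^{|I|} |\del^I v/I!| \to 0$ on $\{|t_1 \cdots t_m| \geq \lambda\}$, for all $v$ in a set of generators.
\item[(b)] Log-isocrystals on $(X,Z)$ are equivalent to log-$\nabla$-modules on $P_K$ which satisfy the condition in (a).
\item[(c)] For a section $v$ of such a module and $\eta<1$, we have $\eta^i |\binom{t_j \del_j}{i} v| \to 0$ on $P_K$.
\end{enumerate}
\end{prop}
\begin{proof}
See Proposition~2.5.6, Theorem~6.4.1 and Lemma~6.3.4 of \cite{kedlaya}; for (b), see also \cite[Proposition~3.5]{shiho}.
\end{proof}

\subsection{Tame differential modules}

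Let $F$ be a complete extension of $K$ with a derivation $\theta = t\,\del/\del t$, such that the operators $\binom{\theta}{i} = \frac{t^i}{i!} \frac{\del^i}{\del t^i}$ have norm at most $1$ on $F$. Differential modules over $F$ will carry norms admitting orthonormal bases, and operators will carry operator norms.

\begin{defn}
The \emph{growth rate} of a nonzero differential module over $F$ is $\lim_i |\binom{\theta}{i}|^{1/i}$. The limit exists by submultiplicativity of $|(\del/\del t)^i|$, and is the reciprocal of the intrinsic generic radius of convergence. The module is \emph{tame} if its growth rate is $1$.
\end{defn}

By the Leibniz rule, the growth rate can be computed on a spanning set. Tameness passes to subquotients and extensions, and $(F, \theta + b)$ is tame for $b \in \ZZ_p$.

For the next two statements, let $F$ be the completion of a rational function field $F_0(t)$ for a Gauss norm. The first is a weak form of the theorem of Dwork and Robba \cite{dr}; see \cite[\S IV.3]{dgs} for the case of systems.

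\begin{theorem} \label{T:DR}
On a tame module of rank $r$, we have $|\binom{\theta}{i}| \leq (i\,|\theta|)^{r-1}$ for all $i \geq 1$.
\end{theorem}

\begin{lemma} \label{L:limit}
Let $E$ be a differential module over $F$. Suppose that for arbitrarily large real $w$, there are a tame module $E'$, of rank bounded independently of $w$, and linear maps $\alpha: E \to E'$, $\beta: E' \to E$ with
\[
\beta \alpha = 1, \qquad |\alpha|, |\beta|, |\theta|_{E'} \leq \exp(w), \qquad |\theta \alpha - \alpha \theta| \leq \exp(-w^4).
\]
Then $E$ is tame.
\end{lemma}
\begin{proof}
Put $i = \lceil w^2 \rceil$. For large $w$, telescoping gives $|\binom{\theta}{i} \alpha - \alpha \binom{\theta}{i}| \leq p^i \exp(iw - w^4) \leq 1$. By Theorem~\ref{T:DR} for $E'$, it follows that $|\binom{\theta}{i}|_E \leq \exp(O(w))$. Now take $i$-th roots.
\end{proof}

\begin{defn}
A \emph{box} is a product of closed discs and closed annuli centered at $0$. Log-$\nabla$-modules on a box are taken with respect to a fixed subset of the coordinates $t_j$. Such a module is \emph{tame} if its fibre at each point of the Shilov boundary is tame for each $\theta_j = t_j \del_j$.
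\end{defn}

\begin{remark} \label{R:box}
Equivalently, the supremum norm of $\binom{\theta_j}{i} v$ grows subexponentially in $i$ for every section $v$. Hence a tame module is tame at every Gauss point of the box, and remains tame when a coordinate is specialized. Also, a tame module on $A^1_K[\lambda,1]^m \times A^1_K[0,1]^{d-m}$, where $0 \leq \lambda < 1$, satisfies the condition of Proposition~\ref{P:recall}(a).
\end{remark}

\subsection{Families of annuli}

\begin{convention}
Let $S$ be a reduced affinoid space with ring $R$ and Shilov boundary $\Sigma$, and let $F_y$ be the completed residue field at $y \in \Sigma$. Fix $q \in \Gamma^*$ with $q>1$. For a closed interval $I$ of rational numbers, let $S_I = S \times \{\log_q |t| \in I\}$, with ring $R_I$. Let $F_{y,x}$ be the completion of $F_y(t)$ for the Gauss norm with $|t| = q^x$.

Every finite projective module over $R$ or $R_I$ is presented as a direct summand of a free module, and its fibres over $F_y$ or $F_{y,x}$ are given the induced supremum norms. For a section, linear map or differential operator $f$, let $|f|_x$ be the maximum over $y \in \Sigma$ of its norm at $(y,x)$, and put $|f|_I = \sup_{x \in I} |f|_x$. Modules of sections and of linear maps are complete for these norms.
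\end{convention}

\begin{hypo} \label{H:family}
Let $M$ be a finite projective $R_{I_0}$-module of rank $r \geq 1$, with an $R$-linear action of $\theta = t\del_t$ which is tame at all $(y,x)$ with $x \in I_0$. Put $e = r \cdot \#\Sigma$.
\end{hypo}

Let $\phi$ be a function on $\ZZ_p$ which is analytic on each closed disc of radius $p^{-h}$, and let $\|\phi\|_h$ be the maximum of its Gauss norms on these discs. By Amice \cite{amice}, the functions $\lfloor i/p^h \rfloor! \binom{s}{i}$ form an orthonormal basis of the space of such $\phi$. By Theorem~\ref{T:DR}, substitution of $\theta$ into polynomials therefore extends to a ring homomorphism $\phi \mapsto \phi(\theta)$, with
\begin{equation} \label{eq:calculus}
|\phi(\theta)|_{I_0} \leq C_M\, p^{(r-1)h} \|\phi\|_h
\end{equation}
for a constant $C_M$ independent of $h$.

For $a \in \ZZ/p^h\ZZ$, let $\Pi_a$ be the projector obtained from the characteristic function $\mathbf{1}_a$. Since $\Pi_a t = t \Pi_{a-1}$, these projectors make $M$ a $\ZZ/p^h\ZZ$-graded module, with $R$ in degree $0$ and $t$ in degree $1$. If $\theta$ is a component of an integrable connection, all components preserve the grading.

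\begin{defn}
A \emph{trivialization} over $I \subseteq I_0$ is an isomorphism of modules $\gamma: V \otimes_R R_I \to M|_{S_I}$, with $V$ finite projective over $R$. We then write
\[
\gamma^{-1} \theta \gamma = t\del_t + \Theta + \delta, \qquad \delta = \sum_{j \neq 0} \delta_j t^j, \qquad \Theta, \delta_j \in \End_R(V),
\]
and call $\delta$ the \emph{nonconstant part}. We expand the other components of a connection in the same way.
\end{defn}

\begin{lemma} \label{L:eigen}
Suppose that $0 \in I$ and that $\epsilon = C_M |\gamma|_0 |\gamma^{-1}|_0 |\delta|_0$ is less than $1$. Then there is a monic polynomial $\chi$ of degree $e$, with roots in $\ZZ_p$, such that
\[
|\chi(\Theta)| \leq p\, \epsilon^{1/r} \max\{1, |\Theta|\}^e.
\]
\end{lemma}
\begin{proof}
Let $v$ be an eigenvector of $\Theta$ over a finite extension of $F_y$, with eigenvalue $z$. Then $(\theta - z)\gamma v = \gamma \delta v$. If $\dist(z, \ZZ_p) > p^{-h}$, then $\|(s-z)^{-1}\|_h \leq p^h$, and \eqref{eq:calculus} gives $1 \leq p^{rh} \epsilon$. Thus $\dist(z,\ZZ_p) \leq \min\{1, p\epsilon^{1/r}\}$. Replace each root of the characteristic polynomial of $\Theta$ at $y$ by a nearest element of $\ZZ_p$, obtaining a polynomial $\chi_y$. By the Cayley--Hamilton theorem, $\chi = \prod_y \chi_y$ has the desired property.
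\end{proof}

\section{Approximation by constant connections}
\label{sec:approx}

In this section, we construct a sequence of trivializations in which a tame connection becomes more and more nearly constant. Hypothesis~\ref{H:family} is in force, and implied constants may depend on $M$, on $q$ and on the fixed intervals. We use the following standard fact: if $f$ lies in a Banach algebra and $|f^2-f|<1$, then the closed subalgebra generated by $f$ contains an idempotent within $|f^2-f| \max\{1,|f|\}$ of $f$.

\subsection{Graded trivializations}

\begin{defn}
For $a \in \ZZ/p^h\ZZ$, let $\|a\|$ be the least archimedean absolute value of an integer representing $a$; this defines a distance on $\ZZ/p^h\ZZ$. A \emph{graded trivialization of level $h$} is a trivialization $\gamma$ together with a grading $V = \bigoplus_{a \in \ZZ/p^h\ZZ} V_a$ such that $\gamma$ preserves degrees. Its \emph{weights} are the $a$ with $V_a \neq 0$. Its \emph{gap} is the minimum of $p^h$ and the distances between distinct weights. It is \emph{good of size $n$} if $h \leq \sqrt{n}$, the gap is at least $n^{10}$, and
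\[
|\gamma^{\pm 1}|_x \leq \exp(\sqrt{n})\, q^{2n|x|} \qquad (x \in I).
\]
\end{defn}

\begin{remark} \label{R:gap}
In a graded trivialization, $\delta_j$ maps $V_a$ to $V_{a-j}$, so it vanishes unless $|j|$ is at least the gap. Suppose that the trivialization is good of large size $n$, and let $I'$ be obtained by shortening $I$ by $1/n$ at each end. Since $|\delta|_I \leq \exp(O(n))$, we get $|\delta|_{I'} \leq \exp(-n^8)$. The same holds for every component of an integrable connection.
\end{remark}

\begin{lemma} \label{L:good}
If $I$ lies in the interior of $I_0$, there are good trivializations over $I$ of arbitrarily large size.
\end{lemma}
\begin{proof}
Choose $I_1$ in the interior of $I_0$, containing $I$ in its interior. Choose finitely many $v_i \in M$ and $\mu_i \in M^\vee$ with $\sum_i v_i \mu_i = 1_M$. For large $h$, let $v_{i,a}$ be the component of $v_i$ of degree $a$, and let $\mu_{i,a} = \sum_b \Pi_{b-a} \mu_i \Pi_b$ be the component of $\mu_i$ of degree $-a$. These have norm at most $\exp(O(h))$. Taking degree $0$ parts gives $\sum_{i,a} v_{i,a} \mu_{i,a} = 1_M$. The function $\mu_{i,a}(v_{j,b})$ has degree $b-a$, so for some fixed $c>0$,
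\begin{equation} \label{eq:pairing}
|\mu_{i,a}(v_{j,b})|_{I_1} \leq \exp(O(h) - c\|a-b\|).
\end{equation}

At each $(y,x)$ with $x$ an endpoint of $I_1$, choose $r$ of the $\mu_{i,a}$ whose determinant has maximal norm. By Cramer's rule, all the $\mu_{i,a}$, and hence the $\mu_i$, are combinations of these with coefficients of norm at most $1$. Choose $r$ of the $v_{i,a}$ in the same way. Let $\calW$ be the set of all indices $a$ occurring in these choices; its cardinality is bounded independently of $h$. By \eqref{eq:pairing} and the maximum principle,
\begin{equation} \label{eq:cluster}
|v_{i,a}|_{I_1},\ |\mu_{i,a}|_{I_1} \leq \exp(O(h) - c \dist(a,\calW)).
\end{equation}

Let $w$ be a fixed bound for $(\#\calW)^2$, and put $z = \lfloor p^{h/11^{w+1}} \rfloor$. Among the numbers $z^{11^j}$ with $0 \leq j \leq w$, there is one, say $n$, such that no distance in $\calW$ lies in $(n/2, n^{10})$. Note that $h = O(\log n)$ and $n^{10} \leq p^h$. Being at distance at most $n/2$ is now an equivalence relation on $\calW$; choose a representative of each class.

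For each $a$ with $\dist(a,\calW) \leq n/2$, write $a = a' + N_a$, with $a'$ a representative and $N_a$ an integer in $[-n,n]$. Form the graded free module with one basis vector of degree $a'$ for each pair $(i,a)$ with such an $a$. The sections $t^{-N_a} v_{i,a}$ define a graded map $\alpha$ from this module to $M$, and the forms $t^{N_a} \mu_{i,a}$ define a graded map $\beta$ in the other direction. Both have norm at most $\exp(O(h)) q^{n|x|}$ at $x$. By \eqref{eq:cluster}, $|\alpha\beta - 1|_{I_1} < 1$. After replacing $\beta$ by $\beta(\alpha\beta)^{-1}$, we have $\alpha\beta = 1$.

The idempotent matrix $\beta\alpha$ is graded, so its nonconstant terms involve only powers $t^j$ with $|j| \geq n^{10}$. On $I$ it is thus within $\exp(-n^9)$ of its constant term, and hence within $\exp(-n^8)$ of a graded idempotent matrix $\sfE$ over $R$. Let $V$ be the image of $\sfE$ and let $\gamma$ be the restriction of $\alpha$. Then $\sfE\beta$ is inverse to $\gamma$ on both sides up to errors at most $\exp(-n^7)$. So $\gamma$ is a good trivialization of size $n$.
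\end{proof}

\subsection{Raising the level}

\begin{lemma} \label{L:raise}
Let $\gamma$ be good of sufficiently large size $n$ over $I$. Define $I'$ as in Remark~\ref{R:gap}, and assume $0 \in I'$. Then there is a graded trivialization $\gamma'$ over $I'$ of level $H = \lfloor \sqrt{n} \rfloor$, on the same module $V$, such that $|\gamma^{-1}\gamma' - 1|_{I'} \leq \exp(-n^5)$. Its gap is at least $n^{10}$, and the projectors of its grading have norm at most $\exp(O(\sqrt{n}))$.
\end{lemma}
\begin{proof}
We have $|\Theta| \leq \exp(O(\sqrt{n}))$ and $|\delta|_{I'} \leq \exp(-n^8)$. Lemma~\ref{L:eigen} gives $\chi$ with $|\chi(\Theta)| \leq \exp(-n^7)$. For $\xi \in \ZZ_p$, the operator $\phi \mapsto (\phi - \phi(\xi))/(s-\xi)$ has norm at most $p^H$ for $\|\cdot\|_H$. Applying it to the roots of $\chi$ in turn, we write
\[
\mathbf{1}_a = f_a + \chi \phi_a \qquad (a \in \ZZ/p^H\ZZ),
\]
where $f_a$ is a polynomial of degree less than $e$, and both its coefficients and $\|\phi_a\|_H$ are bounded by $p^{eH}$.

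Modulo $\chi$, the $f_a$ are orthogonal idempotents with sum $1$. Hence the $f_a(\Theta)$ are within $\exp(-n^6)$ of commuting idempotents $P_a$. These are orthogonal with sum $1$, because an idempotent of norm less than $1$ is zero.

On $V$ we have $\theta\gamma = \gamma\Theta + \gamma\delta$. Inserting this into $\Pi_a = f_a(\theta) + \phi_a(\theta)\chi(\theta)$ and using \eqref{eq:calculus}, we find that $\Pi_a \gamma - \gamma f_a(\Theta)$ has norm at most $\exp(-n^6)$ on $V$, at every $x \in I'$. Define $\gamma'$ on $V$ by $\sum_a \Pi_a \gamma P_a$, and extend it $R_{I'}$-linearly. It satisfies the stated estimate, so it is an isomorphism, and it is graded.

If $P_a \neq 0$, then $\Pi_a \gamma(V) \neq 0$, so $a$ reduces to a weight of $\gamma$. Therefore the gap has not decreased.
\end{proof}

\subsection{A normal form}

Now let $S$ be a box. Connections will not be assumed integrable unless we say so, and their norms are the maxima of the norms of their components $\theta, \theta_j$. A connection on $V[t,t^{-1}]$ is \emph{constant} if it has the form $(t\del_t + \Theta, \Psi)$, with $\Theta \in \End_R(V)$ and $\Psi$ a logarithmic connection on $V$ over $S$.

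\begin{prop} \label{P:normal}
For each positive integer $A$ there is an integer $B$, depending only on $A,r,e$, with the following property. Let $(M,\nabla)$ be a tame log-$\nabla$-module of rank $r$ on $S_{[-B-1,2]}$, for any $q$. Then there are a tame log-$\nabla$-module $(V,\Psi)$ on $S$ and sequences of
\begin{itemize}
\item positive integers $m_l \leq n_l$, with $n_0$ as large as desired;
\item trivializations $\gamma_l$ on $V$ over the circle $S_{[0,0]}$, and constant connections $D_l = (t\del_t + \Theta_l, \Psi)$;
\item monic polynomials $\chi_l$ of degree $e$ with roots in $\ZZ_p$;
\item maps $G_l = \sum_{c=1}^r t^{N_{l,c}} P_{l,c}$, where the $P_{l,c} \in \End_R(V)$ are orthogonal idempotents (possibly zero) with sum $1$,
\end{itemize}
such that the following hold for $l \geq 1$, with $Q_l = q^{n_l}$.
\begin{enumerate}
\item[(a)] We have $m_l \geq 4A n_{l-1}$ and $n_{l+3r-1} \geq \exp(n_l^2)$. For infinitely many $l$, we have $m_{l+1} \geq n_l^{10}$.
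\item[(b)] We have $n_l \geq N_{l,1} > \cdots > N_{l,r} \geq 0$, with $N_{l,c} - N_{l,c+1} \geq m_l$.
\item[(c)] The norms $|\gamma_l^{\pm 1}|_0$, $|D_l|$, $|P_{l,c}|$ are at most $Q_{l-1}$.
\item[(d)] At $x=0$, each of the following has norm at most $Q_l^{-A}$:
\[
\gamma_l^{-1} \nabla \gamma_l - D_l, \qquad \gamma_l^{-1} \gamma_{l-1} G_l - 1, \qquad [\Psi, \Theta_l], \qquad \chi_l(\Theta_l).
\]
\item[(e)] The norm of $P_{l,c} D_l P_{l,c'}$ is at most $q^{-m_l/4}$ if $c<c'$, and at most $Q_l^{-A}$ if $c>c'$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix an integer $L$, large in terms of $A,r,e$, and put $L' = 5r(8rL)^{r^2}$ and $B = 4AL'$. Take a good trivialization of very large size $n_0$ over $[-B-\frac12, \frac32]$, and obtain $\gamma_0$ from it by Lemma~\ref{L:raise}.

We construct graded trivializations $\gamma_l$ in rounds. A round starts from the output of Lemma~\ref{L:raise} for some size $n$, so its level is $H = \lfloor \sqrt{n} \rfloor$. Put
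\[
z_u = \lfloor p^{H/11^r} \rfloor^{11^{r-u}} \qquad (u = 1, \dots, r),
\]
so that $z_{u-1} = z_u^{11}$ and $z_1^{11} \leq p^H$. Suppose that $\gamma_{l-1}$ has $u$ weights and gap $g$.

If $g < z_u^{10}$, we make a \emph{shearing step}. Since $g < p^H$, two weights are at distance $g$. Choose an integer $w \in [g, (8rL)^{r^2} g]$ such that no distance between weights lies in $(w, 8rLw)$, and put $m_l = g$, $n_l = 5rw$. Being at distance at most $w$ is an equivalence relation on the weights; let $a_1, a_2, \dots$ represent the classes. For $a$ in the $i$-th class, choose an integer $N_a$ with
\[
a + N_a \equiv a_i + 3iw \pmod{p^H}, \qquad (3i-1)w \leq N_a \leq (3i+1)w.
\]
The $N_a$ lie in $[0,4rw]$ and differ pairwise by at least $g$. Put $G_l = \sum_a t^{N_a} P_a$, where the $P_a$ are the projectors of the grading. Adding zero idempotents and reordering puts $G_l$ in the form (b). The trivialization $\gamma_l = \gamma_{l-1} G_l$ is graded with weights $a_i + 3iw$. It has fewer than $u$ weights, and gap at least $8rLw - 3rw \geq Ln_l$. Note that $n_l \leq L' m_l \leq L' z_u^{10}$.

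There are at most $r-1$ shearing steps in a round. Throughout the round we therefore have
\begin{equation} \label{eq:gamma}
|\gamma_l^{\pm 1}|_x \leq \exp(O(\sqrt{n}))\, q^{2n_l|x|}.
\end{equation}

If $g \geq z_u^{10}$, we make a \emph{closing step}. Put $n_l = z_u$, $m_l = \lfloor n_l/r \rfloor$, $N_{l,c} = (r-c)m_l$ and $P_{l,r} = 1$, so that $G_l = 1$. Either $n_{l-1} = n$ or $n_{l-1} \leq L' z_{u+1}^{10}$, so $m_l \geq Ln_{l-1}$. By \eqref{eq:gamma}, $\gamma_{l-1}$ is good of size $n_l$. Obtain $\gamma_l$ from it by Lemma~\ref{L:raise}, and start the next round.

A round has at most $r$ steps, and increases the size from $n$ to at least $\exp(c\sqrt{n})$ for some fixed $c>0$. In particular, all the $\gamma_l$ are defined over $[-B,1]$. At every step, $m_l \geq Ln_{l-1}$ and the gap of $\gamma_{l-1}$ is at least $m_l$. If step $l$ is a closing step, then $m_{l+1} \geq n_l^{10}$. The steps $l+1, \dots, l+3r-1$ include two complete rounds. These facts give (a), and \eqref{eq:gamma} gives (c).

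Let $\sum_{j \neq 0} \delta_{l,j} t^j$ be the nonconstant part of $\gamma_l^{-1} \nabla \gamma_l$. By \eqref{eq:gamma}, its norm at $x$ is at most $Q_l\, q^{4n_l|x|}$. Only terms with $|j| \geq m_{l+1} \geq Ln_l$ occur, so taking $x=1$ and $x=-B$ gives
\begin{equation} \label{eq:modes}
|\delta_{l,j}| \leq q^{-j/2}, \qquad |\delta_{l,-j}| \leq q^{-Bj/2} \qquad (j>0).
\end{equation}

Let $\Psi_l$ be the connection on $V$ obtained from $M|_{t=1}$ by means of $\gamma_l$. A shearing step does not change $\gamma_l|_{t=1}$, and a closing step multiplies it by an automorphism within $\exp(-n_l^5)$ of $1$. So the $\Psi_l$ converge to a connection $\Psi$ with $|\Psi - \Psi_l| \leq q^{-m_{l+1}}$ and $(V,\Psi) \cong M|_{t=1}$. Thus $\Psi$ is integrable and tame. Let $t\del_t + \Theta_l$ be the constant part of $\gamma_l^{-1}\theta\gamma_l$. By \eqref{eq:modes},
\[
|\gamma_l^{-1} \nabla \gamma_l - D_l|_0 \leq q^{-m_{l+1}/2} \leq Q_l^{-L/2}.
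\]
For large $L$, this bound, the integrability of $\nabla$ and Lemma~\ref{L:eigen} give (d).

Part (e) is trivial for a closing step. For a shearing step and $c \neq c'$, the map $P_{l,c} D_l P_{l,c'}$ is within $Q_l^{2-L/2}$ of $P_{l,c}\, \delta_{l-1,j} P_{l,c'}$, where $j = N_{l,c} - N_{l,c'}$. By \eqref{eq:modes}, the latter has norm at most $q^{-m_l/4}$ if $c<c'$, and at most $q^{-Bm_l/4} \leq Q_l^{-A}$ if $c>c'$.
\end{proof}

\section{Extension across a family of discs}
\label{sec:disc}

In this section, we prove the main theorem in one variable over a box $S$. We begin with some linear algebra for the data of Proposition~\ref{P:normal}.

\subsection{Triangular dilations}

\begin{convention} \label{conv:moderate}
From now on in this section, $C$ denotes various constants which depend only on $r$ and $e$; in particular, they do not depend on $A$ or $l$. Norms are taken over the interval $[0,2]$ unless indicated. A quantity is \emph{$l$-moderate} if its norm is at most $Q_l^C$, and \emph{$l$-negligible} if its norm is at most $Q_l^{C-A}$. Only finitely many constants will occur, and $A$ is chosen large in terms of all of them. We take $n_0$ large in terms of $A$ and $q$.

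When $l$ is fixed we omit it, and write $\equiv$ for equality up to a negligible error. A map $f$ \emph{intertwines} connections $D'$ and $D''$ if $D'' f \equiv f D'$. A \emph{small scalar} is a power of $p$ of absolute value between $Q^{-C'-1}$ and $Q^{-C'}$, for a new constant $C'$ which is large in terms of the earlier ones. Its inverse is moderate.
\end{convention}

The following lemma makes an endomorphism killed by $\chi$ a direct summand of a triangular one.

\begin{lemma} \label{L:dilation}
Let $\chi = \prod_{j=1}^e (s - \xi_j)$ with $\xi_j \in \ZZ_p$. Over $\ZZ_p[s]$, there are an upper triangular matrix $J_1$ of size $2e$, a column $\bu_1$ and a row $\bv_1$ such that $\bv_1 \bu_1 = 1$, and such that $J_1 \bu_1 - s\bu_1$ and $\bv_1 J_1 - s \bv_1$ are divisible by $\chi$. The entries of $J_1$ have degree at most $1$, its diagonal entries are roots of $\chi$, and the entries of $\bu_1, \bv_1$ have degree less than $e$.
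\end{lemma}
\begin{proof}
Let $J_0$ have diagonal $\xi_1, \dots, \xi_e$, superdiagonal entries $1$, and zeros elsewhere. Define a column $a$ and a row $b$ by $a_j = \prod_{i<j}(s-\xi_i)$ and $b_j = \prod_{i>j}(s-\xi_i)$. Then $J_0 a = sa$ and $bJ_0 = sb$ modulo $\chi$, and $a_1 = b_e = 1$. With $\be_j$ denoting the standard columns, take
\[
J_1 = \begin{pmatrix} J_0 & (s-J_0)\be_e \be_1^T \\ 0 & J_0 \end{pmatrix}, \qquad \bu_1 = \begin{pmatrix} \be_e \\ a \end{pmatrix}, \qquad \bv_1 = \begin{pmatrix} b & 0 \end{pmatrix}. \qedhere
\]
\end{proof}

Fix $l$, apply the lemma to $\chi = \chi_l$, and put $J = J_1 \oplus J_1$. Let $\bu^+, \bv^+$ be the copies of $\bu_1, \bv_1$ in the first half, and $\bu^-, \bv^-$ those in the second half. Put $W_0 = V \otimes K^r \otimes K^{4e}$. We regard it as a sum of copies of $V$ indexed by pairs $(c,j)$ in lexicographic order. For a constant connection $D' = (t\del_t + \Theta', \Psi')$ on $V[t,t^{-1}]$, define a constant connection on $W_0[t,t^{-1}]$ by
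\[
\sfT(D') = (t\del_t + J(\Theta'), \Psi'),
\]
with $J(\Theta')$ acting on each of the $r$ blocks. Suppose that $D'$ is moderate, and that its curvature and $\chi(\Theta')$ are negligible. Then $\sfT(D')$ has negligible curvature, and the maps $\bu^\pm(\Theta')$ and $\bv^\pm(\Theta')$ intertwine it with the connection $D' \otimes 1$ on $V \otimes K^r$.

For $D = D_l$, put
\[
D^\circ = \sum_c P_c D P_c = (t\del_t + \Theta^\circ, \Psi^\circ), \qquad \omega = \sum_{c<c'} \omega_{cc'}, \qquad \omega_{cc'} = P_c D P_{c'}.
\]
By Proposition~\ref{P:normal}(e), $D \equiv D^\circ + \omega$. The previous paragraph applies to $D$, hence to $D^\circ + \omega$, and hence (by taking diagonal blocks) to $D^\circ$.

Let $\iota^\pm: V \to W_0$ have $c$-th block $\bu^\pm(\Theta^\circ) P_c$, and let $\pi^\pm: W_0 \to V$ have $c$-th block $P_c \bv^\pm(\Theta^\circ)$. These maps intertwine $D^\circ$ and $\sfT(D^\circ)$, and they satisfy $\pi^\pm \iota^\pm = 1$ and $\pi^\pm \iota^\mp = 0$. Put
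\[
\iota = \iota^+ + \iota^-, \qquad \pi = \pi^+, \qquad \sfT^* = \sfT(D^\circ) + \iota \omega \pi.
\]
Then $\pi\iota = 1$, and $\iota, \pi$ intertwine $D$ and $\sfT^*$.

\subsection{Perturbation to a split connection}

The next lemma is what allows an auxiliary block to be used again.

\begin{lemma} \label{L:recycle}
Given a constant $C_0$, there are $b_{c,j} \in \ZZ_p$ and an automorphism $\Xi$ of $W_0$, such that $\Xi^{\pm 1}$ are upper triangular and moderate, and
\[
\left| \Xi\, (t\del_t + \diag(b_{c,j}), \Psi)\, \Xi^{-1} - \sfT^* \right| \leq Q^{-C_0}.
\]
\end{lemma}
\begin{proof}
Let $\eta$ be a small scalar. Write $O(\eta)$ for a term of norm at most $|\eta| Q^C$, with $C$ independent of $\eta$. Put $\Delta = \sum_c \eta^{-c} P_c$ and
\[
D_\eta = \Delta (D^\circ + \omega) \Delta^{-1} = D^\circ + \sum_{c<c'} \eta^{c'-c} \omega_{cc'} = D^\circ + O(\eta).
\]
On $K^r$ put $X_c = 1 + \eta^{-1} E_{c,c+1}$, and on $V \otimes K^r$ put $Y = \sum_c P_c \otimes X_c \cdots X_{r-1}$. Then $Y - 1$ is strictly upper triangular with respect to $K^r$, and
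\begin{align*}
Y (D_\eta \otimes 1) Y^{-1} &= D^\circ \otimes 1 + \sum_{c<c'} \omega_{cc'} \otimes \eta^{c'-c} X_c \cdots X_{c'-1} \\
&= D_\eta \otimes 1 + \sum_{c<c'} \omega_{cc'} \otimes E_{cc'} + O(\eta).
\end{align*}
Let $\bu$ and $\bv$ be $\bu^+ + \bu^-$ and $\bv^+$, evaluated at the endomorphism of $V$ belonging to $D_\eta$. Put $\widetilde{Y} = 1 + \bu(Y-1)\bv$, a unipotent upper triangular automorphism of $W_0$. Since $\bv\bu = 1$, and since $\bu, \bv$ intertwine $D_\eta \otimes 1$ and $\sfT(D_\eta)$, we have
\[
\widetilde{Y}\, \sfT(D_\eta)\, \widetilde{Y}^{-1} \equiv \sfT(D_\eta) + \bu \left( Y (D_\eta \otimes 1) Y^{-1} - D_\eta \otimes 1 \right) \bv = \sfT^* + O(\eta).
\]
Moreover $\sfT(D_\eta) \equiv \Delta \sfT(D) \Delta^{-1}$. So $\widetilde{Y}\Delta$ conjugates $\sfT(D)$ to within $Q^{-C_0}$ of $\sfT^*$.

Now take a further small scalar $\eta'$. Change the diagonal entries of $J$ by elements of $\eta' \ZZ_p$, to obtain entries $b_j$ which are distinct modulo $(\eta')^2$. The resulting matrix equals $\Lambda \diag(b_j) \Lambda^{-1}$ for a unipotent upper triangular matrix $\Lambda$ over $\QQ_p[s]$, of bounded degree and with moderate coefficients. By Proposition~\ref{P:normal}(d), $\Lambda(\Theta)$ commutes with $\Psi$ up to a negligible error. We may thus take $\Xi = \widetilde{Y} \Delta \Lambda(\Theta)$ and $b_{c,j} = b_j$.
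\end{proof}

\subsection{Blocks on the disc}

We next turn $\sfT(D_l^\circ)$ into a nearly split logarithmic connection, with some freedom in its exponents. Put $n = n_{l-1}$, and choose integers
\begin{equation} \label{eq:mu}
\mu_{c,j} \in \big[ (10e+2-5j)n,\ (10e+3-5j)n \big) \qquad (1 \leq c \leq r,\ 1 \leq j \leq 4e).
\end{equation}
They lie in $[-10en, 10en]$; they are at least $2n$ for $j \leq 2e$ and at most $-2n$ for $j>2e$. By Proposition~\ref{P:normal}(a) and (b), the integers $N_{l,c} + \mu_{c,j}$ decrease in lexicographic order and lie in $[-2n_l, 2n_l]$. Let $\kappa$ be a small scalar for the index $l-1$, and put
\[
\Gamma_l = \diag(\kappa^{-j} t^{N_{l,c} + \mu_{c,j}}), \qquad T_l = \Gamma_l\, \sfT(D_l^\circ)\, \Gamma_l^{-1}.
\]
The maps $\Gamma_l^{\pm 1}$ are $l$-moderate. Conjugation by $\Gamma_l$ carries upper triangular matrices over $\End_R(V)$ to matrices polynomial in $t$. In particular, $T_l$ is a logarithmic connection on $W_0[t]$.

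The off-diagonal entries of $T_l$ are $\kappa^{j'-j} t^{\mu_{c,j} - \mu_{c,j'}} J_{jj'}(\Theta_l^\circ)$, and $|\Psi_l^\circ - \Psi| \leq q^{-m_l/4}$. Hence
\begin{equation} \label{eq:nearly split}
\left| T_l - \big(t\del_t + \diag(J_{jj} - N_{l,c} - \mu_{c,j}), \Psi\big) \right| \leq Q_{l-1}^{-1}.
\end{equation}

\begin{lemma} \label{L:block}
Put $\alpha_l^\pm = \Gamma_l \iota^\pm G_l^{-1}$ and $\beta_l^\pm = G_l \pi^\pm \Gamma_l^{-1}$.
\begin{enumerate}
\item[(a)] These maps are $(l-1)$-moderate. The maps $\alpha_l^+$ and $\beta_l^-$ are polynomials in $t$ divisible by $t^{2n_{l-1}}$.
\item[(b)] For $l \geq 2$, they intertwine $D_{l-1}$ and $T_l$ up to $(l-1)$-negligible errors.
\end{enumerate}
\end{lemma}
\begin{proof}
The $(c,j)$ component of $\alpha_l^\pm$ is $\kappa^{-j} t^{\mu_{c,j}} \bu^\pm_j(\Theta_l^\circ) P_{l,c}$, because the powers $t^{N_{l,c}}$ cancel. The same happens for $\beta_l^\pm$, and (a) follows.

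The maps intertwine $G_l D_l^\circ G_l^{-1}$ and $T_l$ up to $l$-negligible errors. Since $|G_l^{\pm 1}|_0 \leq Q_{l-1}$ and $q^{-m_l/4} \leq Q_{l-1}^{-A}$, Proposition~\ref{P:normal}(d) and (e) show that $G_l D_l^\circ G_l^{-1} - D_{l-1}$ is $(l-1)$-negligible at $x=0$. Both connections are constant, so the same bound holds for all $x$. This proves (b).
\end{proof}

\subsection{The extension theorem in one variable}

\begin{theorem} \label{T:disc}
Let $S$ be a box, and let $M$ be a tame log-$\nabla$-module on $S \times A^1_K[\lambda,1]$, where $0<\lambda<1$. Then there are $\rho \in (\lambda,1)$ and a tame log-$\nabla$-module $\widetilde{M}$ on $S \times A^1_K[0,1]$, with an additional logarithmic pole along $t=0$, such that $M$ is a direct summand of $\widetilde{M}$ over $S \times A^1_K[\rho,1]$.
\end{theorem}
\begin{proof}
Choose $A$ as in Convention~\ref{conv:moderate}, then $B$ as in Proposition~\ref{P:normal}, then $q$ with $q^{-B-3} \geq \lambda$. Put $\rho = q^{-2}$. We may make a finite extension of $K$, since we can restrict scalars at the end. So we may rescale $t$ to make the radii $\rho$ and $1$ correspond to $x=0$ and $x=2$. Apply Proposition~\ref{P:normal}.

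\emph{Step 1: the inductive statement.}
Let $W$ be the direct sum of $3r$ copies of $W_0$, indexed by $\ZZ/3r\ZZ$, and place $T_l$ on the summand with index $l$. At stage $l \geq 0$, we will have chosen the integers \eqref{eq:mu} for $T_1, \dots, T_{l+3r}$, and an automorphism $\Omega_l$ of $W[t]$ such that $\Omega_l^{\pm 1}$ are $l$-moderate. At stage $0$, the choices are arbitrary and $\Omega_0 = 1$. Put
\[
\nabla_l = \Omega_l (T_{l+1} \oplus \cdots \oplus T_{l+3r}) \Omega_l^{-1}, \qquad f_l = \Omega_l (\alpha_{l+1}^+ + \alpha_{l+1}^-), \qquad g_l = \beta_{l+1}^+ \Omega_l^{-1}.
\]
Then $\nabla_l$ is a logarithmic connection on $W[t]$, and $g_l f_l = 1$. By Lemma~\ref{L:block}, the maps $f_l, g_l$ are $l$-moderate, and for $l \geq 1$ they intertwine $D_l$ and $\nabla_l$ up to $l$-negligible errors. We will arrange that
\begin{gather}
|f_l - f_{l-1} G_l| \leq Q_l^{-20}, \qquad |g_l - G_l^{-1} g_{l-1}| \leq Q_l^{-20}, \label{eq:fg} \\
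|\nabla_l - \nabla_{l-1} - f_{l-1} G_l\, \omega_l\, G_l^{-1} g_{l-1}| \leq Q_l^{-20}. \label{eq:nabla}
\end{gather}
In the passage from $l-1$ to $l$, the only bound on $\Omega_{l-1}$ that we use is $|\Omega_{l-1}^{\pm 1}| \leq Q_l$, which holds because $Q_l \geq Q_{l-1}^{4A}$. So the constants do not grow with $l$.

\emph{Step 2: moving to the next block.}
We work with the index $l$. Put
\[
\alpha^0 = \Gamma_l \iota, \qquad \beta^0 = \pi \Gamma_l^{-1}, \qquad T_l^* = \Gamma_l \sfT^* \Gamma_l^{-1} = T_l + \alpha^0 \omega_l \beta^0,
\]
so that $f_{l-1} G_l = \Omega_{l-1} \alpha^0$ and $G_l^{-1} g_{l-1} = \beta^0 \Omega_{l-1}^{-1}$. Write $\alpha^\pm, \beta^\pm$ for $\alpha^\pm_{l+1}, \beta^\pm_{l+1}$. All six maps are moderate, and they intertwine $D_l$ and
\[
T' = T_l^* \oplus T_{l+1} \oplus \cdots \oplus T_{l+3r-1}.
\]
For $i,j \in \{+,0,-\}$, the product $\beta^i \alpha^j$ is $1$ if $i=j$ and $0$ otherwise.

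Take a small scalar $\epsilon$. Let $\Delta_\epsilon$ act by $\epsilon^{-1}$ on the part $j \leq 2e$ of summand $l+1$, by $\epsilon$ on the part $j>2e$, and by $1$ on the other summands. It commutes with $T'$. Put
\[
\Phi = \left(1 - \epsilon^{-1} \alpha^+ \beta^0 + \epsilon^{-1} \alpha^0 \beta^- - \epsilon^{-2} \alpha^+ \beta^- \right) \Delta_\epsilon.
\]
The maps $\alpha^0, \beta^0$ have poles of order at most $2n_l$, while $\alpha^+, \beta^-$ are divisible by $t^{2n_l}$. So the first factor is polynomial in $t$; it is also unipotent. Thus $\Phi$ is an automorphism of $W[t]$, the maps $\Phi^{\pm 1}$ are moderate, and $\Phi T' \Phi^{-1} \equiv T'$. Direct multiplication gives
\begin{equation} \label{eq:mix}
\Phi(\alpha^+ + \alpha^-) = \alpha^0 + \epsilon \alpha^-, \qquad (\beta^0 + \epsilon \beta^+) \Phi = \beta^+.
\end{equation}

\emph{Step 3: reusing the old block.}
Apply Lemma~\ref{L:recycle} with $C_0$ large in terms of the preceding constants. Put $\Xi' = \Gamma_l \Xi \Gamma_l^{-1}$ on summand $l$, extended by the identity elsewhere; this is an automorphism of $W[t]$. For some $b'_{c,j} \in \ZZ_p$, it conjugates $(t\del_t + \diag(b'_{c,j}), \Psi)$ to within $Q_l^{C-C_0}$ of $T_l^*$, with $C$ independent of $C_0$.

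Each of the integers \eqref{eq:mu} for $T_{l+3r}$ ranges over $n = n_{l+3r-1}$ consecutive values. So we can choose these integers to bring the diagonal entries in \eqref{eq:nearly split} within $p/n$ of the $b'_{c,j}$. Since $n \geq \exp(n_l^2)$, we get
\[
T_{l+3r} \equiv (t\del_t + \diag(b'_{c,j}), \Psi).
\]
Put $\Omega_l = \Omega_{l-1} \Phi \Xi'$. As $\Xi'$ is the identity on summand $l+1$, equation \eqref{eq:mix} implies \eqref{eq:fg}. For large $C_0$, the connection $\nabla_l$ is within $Q_l^{-20}$ of $\Omega_{l-1} T' \Omega_{l-1}^{-1}$, which is \eqref{eq:nabla}. This completes the induction.

\emph{Step 4: the limit on the inner disc.}
At $x=0$, the term involving $\omega_l$ in \eqref{eq:nabla} is $(l-1)$-negligible. So the $\nabla_l$ converge at $x=0$. They are polynomial in $t$, so their limit is a logarithmic connection $\nabla_\infty$ on the pullback of $W$ to the disc $x \leq 0$ over $S$.

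By \eqref{eq:fg} and Proposition~\ref{P:normal}(d), the maps $f_l \gamma_l^{-1}$ and $\gamma_l g_l$ converge on the circle $x=0$. Their limits $f$ and $g$ are horizontal for $\nabla$ and $\nabla_\infty$, and $gf=1$.

\emph{Step 5: the complement on the outer annulus.}
Put $\sfE_l = f_l g_l$ and $\nabla'_l = (1-\sfE_l) \nabla_l (1-\sfE_l)$. Over $[0,2]$, we have
\[
|f_{l-1}|, |g_{l-1}|, |\nabla_{l-1}| \leq Q_l, \qquad |G_l^{\pm 1}| \leq Q_l^3.
\]
Hence $|\sfE_l - \sfE_{l-1}| \leq Q_l^{-16}$ and $|\nabla_l| \leq Q_l^8$. The term involving $\omega_l$ in \eqref{eq:nabla} need not be small here, but it is killed by $1 - \sfE_{l-1}$. It follows that $|\nabla'_l - \nabla'_{l-1}| \leq Q_l^{-1}$.

So the $\sfE_l$ converge on $S_{[0,2]}$ to an idempotent $\sfE$, and the $\nabla'_l$ converge to a connection $\nabla'$ on $M' = \ker \sfE$. The curvature of $\nabla_l$ and the commutator $[\nabla_l, \sfE_l]$ are $(l+1)$-negligible, so $\nabla'$ is integrable.

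To see that $M'$ is tame, let $\widetilde{\nabla}_l$ be obtained from $\nabla_l$ by replacing each $\Psi_i^\circ$ in its definition by $\Psi$. Each component of $\widetilde{\nabla}_l$ is tame. Indeed, the component along $t$ is a successive extension of modules $t\del_t + b$ with $b \in \ZZ_p$, and the other components are isomorphic to sums of copies of those of $\Psi$. Take $l$ large with $m_{l+1} \geq n_l^{10}$. Then
\[
\widetilde{\nabla}_l - \nabla_l, \qquad \sfE - \sfE_l, \qquad \nabla' - \nabla'_l, \qquad [\nabla_l, \sfE_l]
\]
all have norm at most $\exp(-n_l^9)$. Lemma~\ref{L:limit} now applies to each component at each Shilov point, with $w = n_l^2$, with $\alpha$ the inclusion of $M'$, and with $\beta = 1 - \sfE$.

\emph{Step 6: glueing.}
On the circle $x=0$ we have $\sfE = fg$, so there $(W, \nabla_\infty) \cong M \oplus M'$. Glue $(W,\nabla_\infty)$ on $x \leq 0$ to $M \oplus M'$ on $0 \leq x \leq 2$ along this isomorphism, obtaining $\widetilde{M}$. Its curvature vanishes on the outer annulus, and hence everywhere. It is tame because the Shilov boundary lies over $x=2$.
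\end{proof}

\section{Logarithmic extensions of isocrystals}
\label{sec:global}

In this section, we define tame monodromy for isocrystals, and reduce the main theorem to Theorem~\ref{T:disc}.

\subsection{Tame monodromy}

\begin{defn}
Let $(X,Z)$ be a smooth pair and $Z_0$ a component of $Z$. A \emph{chart} along $Z_0$ is a smooth affine formal lift $P$ of a neighborhood of the generic point of $Z_0$ meeting no other component, with \'etale coordinates $t = t_1, t_2, \dots, t_d$ such that $t_1$ cuts out $Z_0$ and $t_2, \dots, t_d$ are units.

Let $S$ be the zero locus of $t$ in $P_K$; it has one Shilov point $y$. The coordinates identify the tube of $Z_0$ with $S \times A^1_K[0,1)$, so $\calE \in \Isoc^\dagger(U,X/K)$ gives a $\nabla$-module on some $S \times A^1_K[\lambda,1)$. We say that $\calE$ has \emph{tame monodromy} along $Z$ if each component has a chart in which this module is tame for $\theta_1 = t\del_t$ at $(y,x)$, for all $x<0$ close to $0$. This is the Robba condition at the generic points of $Z$, as in \cite{shiho}.
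\end{defn}

\begin{prop} \label{P:charts}
If $\calE$ has tame monodromy, then in every chart it is tame for every $\theta_j$, at all $x<0$ close to $0$.
\end{prop}
\begin{proof}
First work in a chart as in the definition, with $j>1$. Take $x,x'<0$ close to $0$, and by Lemma~\ref{L:good}, a good trivialization of large size $n$ over an interval containing both in its interior. By Remark~\ref{R:gap}, $\gamma^{-1} \theta_j \gamma$ is within $\exp(-n^8)$ of its constant part at both points. Put $c_i(x) = \max_{i' \leq i} |\binom{\theta_j}{i'}|_x$. By the Leibniz rule, the analogous quantity for the constant part does not depend on $x$. For $i = n^2$, telescoping as in Lemma~\ref{L:limit} now gives $c_i(x) \leq \exp(O(n))\, c_i(x')$. So the growth rate of $\theta_j$ is independent of $x$. It tends to $1$ as $x \to 0$ by Proposition~\ref{P:recall}(a), so it equals $1$.

Tameness for all $\theta_j$ on $S \times A^1_K[\lambda,1)$ is equivalent to convergence of the Taylor isomorphism
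\[
\sum_{i_1, \dots, i_d} \prod_{j=1}^d (u_j - 1)^{i_j} \binom{\theta_j}{i_j}, \qquad u_j = \frac{1 \otimes t_j}{t_j \otimes 1},
\]
on the part of the tube of the diagonal in $P_K \times P_K$ where $\lambda \leq |t \otimes 1| < 1$ and $|u_1 - 1| < 1$. Given a second chart, we may shrink both and identify the two lifts. Then $t' = vt + \varpi w$ with $v, w \in \calO(P)$, where $v$ is a unit and $\varpi$ is a uniformizer of $K$. For $\lambda > |\varpi|$, the two charts therefore define the same region, and the claim follows.
\end{proof}

\subsection{Reduction to affine space}

The following is a variant of Nagata's proof of Noether normalization; compare \cite{kedlaya-covers} and \cite[\S 5.2]{achinger}.

\begin{lemma} \label{L:nagata}
Let $Y$ be an affine $k$-scheme of finite type and dimension at most $d$, and let $\mathfrak{b} \subseteq \calO(Y)$ be an ideal. Suppose that $(f_1, \dots, f_d): Y \to \AAA^d$ is finite on $V(\mathfrak{b})$. Then there are $h_i \in \mathfrak{b}$ such that $(f_i + h_i^p)_i$ is finite on $Y$.
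\end{lemma}
\begin{proof}
Each of finitely many algebra generators of $\calO(Y)$ satisfies a monic equation over $k[f_1, \dots, f_d]$ modulo $\mathfrak{b}$. So there are $y_1, \dots, y_u \in \mathfrak{b}$ such that $\calO(Y)$ is finite over $k[f_1, \dots, f_d, y_1, \dots, y_u]$. If $u>0$, these $d+u$ elements satisfy a nonzero polynomial relation. Add to each of them other than $y_u$ a power of $y_u^p$, with rapidly increasing exponents. The relation then shows that $y_u$ is integral over the algebra generated by the $d+u-1$ new elements. Now induct on $u$.
\end{proof}

\begin{hypo} \label{H:principal}
Let $(X,Z)$ be a smooth pair with $X$ affine. Suppose that $Z = V(t_1 \cdots t_m)$, for functions $t_1, \dots, t_m$ on $X$ whose zero loci are smooth divisors meeting transversely.
\end{hypo}

\begin{prop} \label{P:retract}
Under Hypothesis~\ref{H:principal}, there are an affine neighborhood $X'$ of the zero section $\sigma$ of a vector bundle over $X$, with projection $\tau: X' \to X$, and a finite \'etale map $f: X' \to \AAA^d$ with $d \geq m$, such that for $i \leq m$, the function $f_i$ is divisible by $\tau^* t_i$ and satisfies $\sigma^* f_i = t_i$.
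\end{prop}
\begin{proof}
Extend $t_1, \dots, t_m$ to a closed immersion $(t_1, \dots, t_d)$ into $\AAA^d$. The forms $dt_i/t_i$ for $i \leq m$ and $dt_i$ for $i>m$ generate $\Omega^1_X(\log Z)$, so they embed its dual as a direct summand of $\calO_X^d$. Let $\calN$ be a complement. On the total space of $\calN$, with $v_1, \dots, v_d$ the coordinates coming from $\calO_X^d$, put
\[
g_i = t_i(1 + v_i) \quad (i \leq m), \qquad g_i = t_i + v_i \quad (i>m).
\]
At a point of the zero section, the image of the tangent map of $g$ contains all coordinate directions, except possibly those with $i \leq m$ and $t_i = 0$. By transversality, it also surjects onto the span of the latter. So $g$ is \'etale along the zero section, and hence on some principal open subset $X'$ containing it. Let $\mathfrak{a}$ be the ideal of the zero section in $X'$.

Start with $f = g$, which is finite on the zero section. For $T \subseteq \{1, \dots, m\}$, let $Y_T \subseteq X'$ be the common zero locus of the $g_i$ with $i \in T$; it has dimension at most $d - \#T$. We make $f$ finite on each $Y_T$, in order of decreasing $\#T$, while keeping $f_i$ divisible by $g_i$ for $i \leq m$.

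Given $T$, put $\mathfrak{b} = \mathfrak{a} \prod_{i \leq m,\, i \notin T} g_i$. By the earlier steps, $f$ is finite on $Y_T \cap V(\mathfrak{b})$. The $f_i$ with $i \in T$ vanish on $Y_T$. By Lemma~\ref{L:nagata}, we can make $f$ finite on $Y_T$ by adding $p$-th powers of elements of $\mathfrak{b}$ to the other $f_i$. This preserves the divisibilities and $df$, as well as the restrictions of $f$ to the zero section and to the $Y_{T'}$ already treated. The last step, $T = \emptyset$, gives the desired map.
\end{proof}

\subsection{Extension of tame isocrystals}

\begin{theorem} \label{T:main}
Under Hypothesis~\ref{H:principal}, the following conditions on $\calE \in \Isoc^\dagger(U,X/K)$ are equivalent.
\begin{enumerate}
\item[(a)] $\calE$ has tame monodromy along $Z$.
\item[(b)] There is $\calF \in \Isoc^\dagger(U,X/K)$ such that $\calE \oplus \calF$ is log-extendable.
\item[(c)] $\calE$ is a subquotient of a log-extendable isocrystal.
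\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (b) implies (c), and (c) implies (a) by Proposition~\ref{P:recall}(c). Assume (a); we may suppose $m>0$. With notation as in Proposition~\ref{P:retract}, let $H \subset \AAA^d$ be the union of the first $m$ coordinate hyperplanes, and put $Z' = f^{-1}(H)$. Then $Z'$ contains $\tau^{-1}(Z)$. Let $\calE'$ be the restriction of $\tau^* \calE$ to $X' \setminus Z'$.

We claim that $\calE'$ has tame monodromy along $Z'$. Along a component of $\tau^{-1}(Z)$, use a chart of $X$ together with fibre coordinates. Along any other component, $\calE'$ extends generically as a convergent isocrystal, so Proposition~\ref{P:recall}(c) applies.

Let $M$ be the realization of $f_* \calE'$ on $A^1_K[\lambda,1]^m \times A^1_K[0,1]^{d-m}$, for $\lambda$ close to $1$. A finite \'etale lift of $f$ provides a chart along each component of $Z'$. By Proposition~\ref{P:charts}, $M$ is tame for all $\theta_j$ at the Gauss points of polyradius $(1, \dots, \lambda, \dots, 1)$, with $\lambda$ in any of the first $m$ places. By convergence, it is also tame at $(1, \dots, 1)$. The logarithm of the Gauss norm of a section is a convex function of the logarithms of the radii. So $M$ is tame on the box $A^1_K[\lambda^{1/m},1]^m \times A^1_K[0,1]^{d-m}$.

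Apply Theorem~\ref{T:disc} to $M$ in the first variable, then to the resulting module in the second variable, and so on up to the $m$-th. We obtain a tame log-$\nabla$-module on the closed unit polydisc, with logarithmic poles only in the first $m$ coordinates, which contains $M$ as a direct summand on a strict neighborhood of $]\AAA^d \setminus H[$. By Remark~\ref{R:box} and Proposition~\ref{P:recall}(b), it defines a log-isocrystal $\widetilde{\calE}$ on $(\AAA^d, H)$.

Since $f$ is finite \'etale, $\calE'$ is a direct summand of $f^* f_* \calE'$. The map $f\sigma$ is a morphism of pairs $(X,Z) \to (\AAA^d,H)$, and $\sigma^* \calE' = \calE$. Hence $\calE$ is a direct summand of the restriction of $(f\sigma)^* \widetilde{\calE}$, which proves (b).
\end{proof}

Every smooth pair satisfies Hypothesis~\ref{H:principal} locally, so we obtain the following.

\begin{cor} \label{C:main}
Let $(X,Z)$ be any smooth pair. An object of $\Isoc^\dagger(U,X/K)$ has tame monodromy along $Z$ if and only if, Zariski locally on $X$, it is a direct summand of a log-extendable isocrystal.
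\end{cor}

\section{A counterexample}
\label{sec:example}

In this section, we show that the complement in Theorem~\ref{T:main} and the localization in Corollary~\ref{C:main} are both needed.

\subsection{Failure of purity}

\begin{theorem} \label{T:example}
Let $X = \AAA^2_k$, with coordinates $t,z$, and let $Z = V(t)$. There is an object $\calE \in \Isoc^\dagger(U,X/K)$ of rank $2$, with tame monodromy, having the following properties.
\begin{enumerate}
\item[(a)] It is log-extendable over the complement of the origin.
\item[(b)] It is not log-extendable over any neighborhood of the origin. The same is true of its restriction $\calE_0$ to the line $z=0$, even after a finite extension of $K$.
\item[(c)] $\calE_0$ is the restriction of an isocrystal on the pair $(\PP^1_k, \{0,\infty\})$ which has tame monodromy, but is not a subquotient of a log-extendable isocrystal on that pair.
\end{enumerate}
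\end{theorem}
\begin{proof}
Put $N_1 = p$ and $N_{l+1} = p^{N_l^{13}}$. Put $\sigma_l = N_1 + \cdots + N_l$ and $\sigma = \lim_l \sigma_l \in \ZZ_p \setminus \ZZ$. Define
\[
a_l = p^{-N_l^2} z^{N_{l+1}}, \quad s_l = \begin{pmatrix} 1 & 0 \\ 0 & t^{N_l} \end{pmatrix}, \quad u_l = \begin{pmatrix} 1 & 1 \\ a_l & 1 + a_l \end{pmatrix}, \quad Y_l = s_1 u_1 \cdots s_l u_l,
\]
and let $\nabla_l = Y_l \circ d \circ Y_l^{-1}$. Work on the box $\lambda \leq |t| \leq 1$, $|z| \leq 1$, for any fixed $\lambda \in (0,1)$. There $|Y_l^{\pm 1}| \leq \exp(O(N_l^2))$. From
\[
d(s_l u_l)(s_l u_l)^{-1} = N_l E_{22} \frac{dt}{t} + t^{N_l} E_{21}\, da_l,
\]
we get $|\nabla_{l+1} - \nabla_l| \leq p^{-N_l^{13}} \exp(O(N_l^2))$. So the $\nabla_l$ converge to an integrable connection $\nabla$. It is tame by Lemma~\ref{L:limit}, applied with $E'$ trivial, $\alpha = Y_l^{-1}$ and $w = N_l^3$. By Remark~\ref{R:box}, it defines an isocrystal $\calE$ with tame monodromy.

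To prove (a), restrict to $|z|=1$. There $1 + a_l$ is a unit, whose inverse $c_l$ has norm $p^{-N_l^2}$. The matrix $u'_l = (1 - c_l E_{12}) u_l$ is lower triangular. Put $Y'_l = s_1 u'_1 \cdots s_l u'_l$ and $F_l = Y_l (Y'_l)^{-1}$. Then
\[
F_l - F_{l-1} = c_l t^{-N_l}\, Y_{l-1} E_{12} (Y'_{l-1})^{-1} \to 0,
\]
so the $F_l$ converge to a matrix $F$ of determinant $1$. Since the $u'_j$ are lower triangular, $Y'_l$ is the product of a matrix of determinant $1$ which is polynomial in $t$ with $\diag(1, t^{\sigma_l})$. Hence $F_l^{-1} \nabla_l F_l$ extends to a logarithmic connection on $|t| \leq 1$, $|z| = 1$, and so does the limit $F^{-1} \nabla F$. Thus $\calE$ is log-extendable over $z \neq 0$. Glueing with $\calE$ over $t \neq 0$ proves (a).

For (b), set $z=0$. The columns of $Y_l$ become $\be_1$ and $t^{\sigma_l}(\be_2 + \sum_{j \leq l} t^{-\sigma_j} \be_1)$. Passing to the limit, we find that for every polynomial $\phi$, we have $\phi(\theta)(t^i \be_1) = \phi(i) t^i \be_1$ and
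\begin{equation} \label{eq:example}
\phi(\theta)(t^i \be_2) = \phi(i-\sigma) t^i \be_2 + \sum_j \big( \phi(i-\sigma) - \phi(i-\sigma_j) \big) t^{i-\sigma_j} \be_1.
\end{equation}
Suppose that $\calE_0$ is log-extendable near $0$. Then its realization on some $A^1_K[\rho,1]$, with $\rho<1$, extends to a log-$\nabla$-module on the closed unit disc. By the maximum principle, the norm of a section of this extension at radius $\rho$ is at most a constant times its norm at radius $1$.

Fix such a section $v = \sum_i t^i (x_i \be_1 + y_i \be_2)$, and let $\phi$ range over the polynomials with $\phi(\ZZ_p) \subseteq \ZZ_p$. By \eqref{eq:example}, the sections $\phi(\theta) v$ are bounded at radius $1$. They are therefore bounded at radius $\rho$, say by $C$. Taking the coefficient of $t^n \be_1$ gives
\[
\Big| \phi(n) x_n + \sum_j y_{n+\sigma_j} \big( \phi(n + \sigma_j - \sigma) - \phi(n) \big) \Big| \leq C \rho^{-n}.
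\]
By Mahler's theorem, this persists for all continuous $\phi: \ZZ_p \to \ZZ_p$. The points $n + \sigma_j - \sigma$ are distinct, differ from $n$, and converge to $n$. Taking for $\phi$ the characteristic function of a small neighborhood of one of them, we get $|y_{n+\sigma_j}| \leq C\rho^{-n}$. Put $n = i - \sigma_j$ and let $j \to \infty$; then $y_i = 0$ for all $i$. So every section of the extension is a multiple of $\be_1$, which is impossible. The argument works over any finite extension of $K$, and (b) follows.

For (c), note that \eqref{eq:example} also defines a tame connection on $|t| \geq 1$. So $\calE_0$ comes from an isocrystal with tame monodromy at both $0$ and $\infty$. On the other hand, a log-isocrystal on $(\PP^1_k, \{0,\infty\})$ is realized by a vector bundle with logarithmic connection on the rigid projective line, which is algebraic by GAGA. Its restriction to $\mathbb{G}_m$ is regular singular, so after a finite extension of $K$ it has the form $t\del_t + \Theta$ with $\Theta$ a constant matrix. It is thus a direct sum of objects, each of which has all its composition factors isomorphic. This property passes to subquotients. Our isocrystal is an extension of $t\del_t - \sigma$ by $t\del_t$, and these are not isomorphic because $\sigma \notin \ZZ$. If it were such a subquotient it would split, contradicting (b).
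\end{proof}

\subsection{Failure of full faithfulness}

\begin{cor}
There is a log-isocrystal on $(\AAA^1_k, \{0\})$ whose restriction has an idempotent endomorphism that is not meromorphic at $0$.
\end{cor}
\begin{proof}
By Theorem~\ref{T:main}, $\calE_0$ is a direct summand of the restriction of a log-$\nabla$-module $\widetilde{M}$ on the closed unit disc. If the projector were meromorphic, it would carry $\widetilde{M}$ onto a finitely generated submodule of $\widetilde{M}[t^{-1}]$ stable under $\theta$. This submodule is torsion-free, hence free, so it would be a logarithmic extension of $\calE_0$. This contradicts Theorem~\ref{T:example}(b).
\end{proof}

\section{Conclusion: remaining questions}
\label{sec:end}

We close with two points that our arguments do not settle. First, Theorem~\ref{T:main} holds for affine pairs with principal components and fails for $\PP^1$, but we do not know whether it holds for every affine pair. Our proof twists by $t_i^b$ for varying $b \in \ZZ_p$, and this uses global equations for the components of $Z$. Second, the complement $\calF$ in Theorem~\ref{T:main} has tame monodromy, but we do not know whether it can always be chosen log-extendable itself.

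\begin{thebibliography}{99}

\bibitem{achinger} P. Achinger, Wild ramification and $K(\pi,1)$ spaces, \textit{Invent. Math.} \textbf{210} (2017), 453--499.

\bibitem{amice} Y. Amice, Interpolation $p$-adique, \textit{Bull. Soc. Math. France} \textbf{92} (1964), 117--180.

\bibitem{cm} G. Christol and Z. Mebkhout, Sur le th\'eor\`eme de l'indice des \'equations diff\'erentielles $p$-adiques II, \textit{Ann. of Math.} \textbf{146} (1997), 345--410.

\bibitem{deligne} P. Deligne, \textit{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem{diproietto} V. Di Proietto, On $p$-adic differential equations on semistable varieties, arXiv:1003.3994.

\bibitem{dwork} B. Dwork, On exponents of $p$-adic differential modules, \textit{J. reine angew. Math.} \textbf{484} (1997), 85--126.

\bibitem{dgs} B. Dwork, G. Gerotto, and F. Sullivan, \textit{An introduction to $G$-functions}, Ann. of Math. Studies 133, Princeton Univ. Press, 1994.

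\bibitem{dr} B. Dwork and P. Robba, Effective $p$-adic bounds for solutions of homogeneous linear differential equations, \textit{Trans. Amer. Math. Soc.} \textbf{259} (1980), 559--577.

\bibitem{eliasson} L. H. Eliasson, Floquet solutions for the $1$-dimensional quasi-periodic Schr\"odinger equation, \textit{Comm. Math. Phys.} \textbf{146} (1992), 447--482.

\bibitem{kasaura} K. Kasaura, On extension of overconvergent log isocrystals on log smooth varieties, arXiv:2006.14203.

\bibitem{kedlaya-covers} K. S. Kedlaya, More \'etale covers of affine spaces in positive characteristic, \textit{J. Algebraic Geom.} \textbf{14} (2005), 187--192.

\bibitem{kedlaya} K. S. Kedlaya, Semistable reduction for overconvergent $F$-isocrystals, I: Unipotence and logarithmic extensions, \textit{Compos. Math.} \textbf{143} (2007), 1164--1212.

\bibitem{kedlaya-curves} K. S. Kedlaya, Local and global structure of connections on nonarchimedean curves, \textit{Compos. Math.} \textbf{151} (2015), 1096--1156; corrigendum, with A. Shiho, \textit{ibid.} \textbf{153} (2017).

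\bibitem{shiho} A. Shiho, On logarithmic extension of overconvergent isocrystals, \textit{Math. Ann.} \textbf{348} (2010), 467--512.

\bibitem{shiho-purity} A. Shiho, Purity for overconvergence, \textit{Selecta Math.} \textbf{17} (2011), 833--854.

\bibitem{wang} P. Wang, On generalized Fuchs theorem over $p$-adic polyannuli, arXiv:2206.13065; On generalized Fuchs theorem over relative $p$-adic polyannuli, arXiv:2502.05528.

\end{thebibliography}

\end{document}
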